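\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZS}{\mathbb{Z}_S}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Polar Coding for Arbitrarily Permuted\\ Parallel Channels by Cyclic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Hof, Sason, Shamai and Tian
that polar coding achieves the capacity of arbitrarily permuted
parallel channels which are memoryless, binary-input and
output-symmetric (MBIOS). The transmitter forms several codewords of
one polar code and, in each time slot, shifts their bits cyclically
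across the channels. One averaging step shows that a fixed sequence of
shifts serves all permutations. Degraded and non-degraded channels are
treated together, and no outer code or extension field is needed. It is
then shown that the shifts can be taken periodic, which makes the
construction explicit.
\end{abstract}

\section{Introduction}

In the model of Willems and Gorokhov~\cite{WG}, a transmitter feeds $S$
parallel channels without knowing which of its outputs is wired to
which channel. The receiver knows the wiring. For MBIOS channels this
ignorance costs nothing: the capacity is the sum of the individual
capacities. The proofs in~\cite{WG} rely on random codes.

Hof, Sason, Shamai and Tian~\cite{HSST} showed that this capacity is
achieved at low complexity with the polar codes of
Ar{\i}kan~\cite{Arikan}. They treat degraded channels
in~\cite[Theorem~2]{HSST} and general MBIOS channels
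in~\cite[Proposition~3]{HSST}. In their schemes every polar codeword
stays on one channel, so the encoder cannot tell which of its indices
will be reliable. This difficulty is overcome by maximum-distance
separable (MDS) codes over GF$(2^m)$, through which the polar decoders
supply each other with frozen bits. Later constructions for related
problems also couple several polar blocks, by Reed--Solomon codes or
additional polarization steps~\cite{HU,SW}, or by universally decodable
matrices~\cite{TLC}.

In this paper the result of~\cite{HSST} is proved, in its general form,
with a different scheme in which this difficulty does not arise. Every
codeword hops among all the channels. If the hops are uniformly random,
then a codeword sees the same memoryless channel under every wiring, and
an ordinary polar code for that channel suffices. As there are only
$S!$ wirings, one fixed hopping pattern is good for all of them. The
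frozen bits are zero, and the decoders do not communicate. The only
result quoted in the proof is the single-channel polar coding theorem,
on which~\cite{HSST} also rests.

The ingredients have a history. Sending each bit over a randomly chosen
channel is a standard device in the analysis of bit-interleaved coded
modulation (BICM)~\cite{CTB} and of parallel channels~\cite{LSS}. The
closest work is the parallel BICM scheme of Ingber and Feder~\cite{IF}.
The cyclic-shift interleaver used below is theirs, as is the observation
that it presents each of several identical codes with one averaged
channel. They consider a known channel, and draw the shifts from
randomness shared by the two terminals. Removing shared randomness by
averaging and a union bound is also classical (see,
e.g.,~\cite{Ahlswede}). The contribution here is to notice that this
interleaver makes the wiring irrelevant, and so to obtain deterministic
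codes for the permuted model without the algebraic layer
of~\cite{HSST}.

Section~\ref{sec:prelim} fixes the model and recalls the single-channel
theorem. Section~\ref{sec:scheme} describes the scheme and contains the
entire proof that it achieves capacity. Section~\ref{sec:explicit} is a
supplement which gives an explicit choice of the code parameters, and
Section~\ref{sec:summary} is a summary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arbitrarily Permuted Parallel Channels}

Let $[n]\triangleq\{1,\ldots,n\}$. A discrete memoryless channel $p$
with input alphabet $\{0,1\}$ is MBIOS if its output alphabet has an
involution $\mathcal{T}$ with $p(y|0)=p(\mathcal{T}(y)|1)$ for all $y$.
Its capacity $C(p)$ is attained by equiprobable inputs.

Fix $S$ MBIOS channels $P_s$, indexed by the integers modulo $S$,
$s\in\ZS$, with involutions $\mathcal{T}_s$ and capacities $C_s$. No
degradation is assumed. Let $\Pi$ be the set of permutations of $\ZS$.
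The encoder maps a message to a binary array $(x_{i,t})$, where
$i\in\ZS$ is the row and $t\in[n]$ is the time slot. Row $i$ is sent
over the channel $P_{\pi(i)}$, where $\pi\in\Pi$ is known only to the
receiver. The output array $(y_{i,t})$ thus has probability
\begin{equation}\label{eq:model}
\prod_{i\in\ZS}\prod_{t=1}^n P_{\pi(i)}(y_{i,t}\,|\,x_{i,t}).
\end{equation}

\begin{definition}[\textbf{Rate and capacity}]
A code with $M$ messages has rate $\frac1n\log_2M$. Its block error
probability under $\pi$, for equiprobable messages, is denoted by
$P_{\mathrm e}^{(\pi)}$. The capacity $C_\Pi$ is the supremum of all $R$
for which there are codes of rate at least $R$ and growing length with
$\max_{\pi}P_{\mathrm e}^{(\pi)}\to0$.
\end{definition}

For any one $\pi$, \eqref{eq:model} is a product channel of capacity
$\sum_sC_s$. Hence $C_\Pi\le\sum_sC_s$, and only achievability is at
issue.

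\subsection{Polar Codes}

For $n$ a power of two, let $G_n$ be the polar generator matrix
of~\cite{Arikan}. The polar code with information set $\cA\subseteq[n]$
consists of the words $\bw G_n$, where $\bw\in\{0,1\}^n$ and $w_l=0$ for
$l\notin\cA$. The split channels of $p$ are
\begin{equation}\label{eq:split}
p_n^{(l)}(\by,w_1^{l-1}\,|\,w_l)\triangleq\frac1{2^{n-1}}
\sum_{w_{l+1},\ldots,w_n}\ \prod_{t=1}^n p\bigl(y_t\,|\,(\bw G_n)_t\bigr),
\qquad l\in[n],
\end{equation}
where $w_1^{l-1}=(w_1,\ldots,w_{l-1})$. The successive cancellation (SC)
decoder for $p$ visits the indices $l\in\cA$ in increasing order, and
picks a value of $w_l$ that maximizes~\eqref{eq:split} given its earlier
decisions. The Bhattacharyya parameter of a binary-input channel $V$ is
$Z(V)\triangleq\sum_y\sqrt{V(y|0)V(y|1)}$.

\begin{theorem}[\textbf{Polar coding for one channel~\cite{Arikan,AT}}]
\label{thm:polar}
Let $p$ be an MBIOS channel, $0<\rho<C(p)$ and $0<\gamma<\frac12$. For
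every sufficiently large power of two $n$, there is a set
$\cA\subseteq[n]$ with $|\cA|\ge\rho n$ and
\[
\sum_{l\in\cA}Z\bigl(p_n^{(l)}\bigr)\le2^{-n^\gamma}.
\]
This sum is an upper bound on the block error probability of the
corresponding polar code over $p$ under SC decoding. For every
information set, encoding and SC decoding take $O(n\log n)$ operations.
\end{theorem}

\subsection{The Averaged Channel}

Let $W$ be the channel which draws a state $s\in\ZS$ uniformly, sends
its input over $P_s$, and reveals the state together with the output:
\[
W(s,y\,|\,x)\triangleq\frac1S\,P_s(y|x).
\]
It is MBIOS, with the involution $(s,y)\mapsto(s,\mathcal{T}_s(y))$.
Since the state is independent of the input, conditioning on it gives
\begin{equation}\label{eq:capacity}
C(W)=\frac1S\sum_{s\in\ZS}C_s.
\end{equation}

\section{The Proposed Coding Scheme}\label{sec:scheme}

The scheme is specified by an information set $\cA\subseteq[n]$ and a
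\emph{shift sequence} $\br=(r_1,\ldots,r_n)\in\ZS^n$. Both are fixed
parts of the code.

\subsection{Encoding}

The message consists of $S$ blocks of $|\cA|$ bits. Block $j\in\ZS$ is
encoded into a word $(c_{j,1},\ldots,c_{j,n})$ of the polar code with
information set $\cA$. In slot $t$, the bit of word $j$ is placed in row
$j+r_t$:
\[
x_{j+r_t,\,t}\triangleq c_{j,t}.
\]
The resulting code is binary and linear, and its rate is $S|\cA|/n$. For
example, if $S=3$ and $\br=(0,2,1,2)$, the transmitted array is
\[
\begin{pmatrix}
c_{0,1}&c_{1,2}&c_{2,3}&c_{1,4}\\
c_{1,1}&c_{2,2}&c_{0,3}&c_{2,4}\\
c_{2,1}&c_{0,2}&c_{1,3}&c_{0,4}
\end{pmatrix}.
\]

\subsection{Decoding}

The receiver knows that $c_{j,t}$ was sent over the channel of index
$\pi(j+r_t)$. For each $j$ separately, it applies the SC decoder for $W$
to the sequence
\[
\bigl(\pi(j+r_t),\ y_{j+r_t,\,t}\bigr),\qquad t\in[n].
\]

\subsection{Capacity-Achieving Property}

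\begin{theorem}[\textbf{Achieving the capacity}]\label{thm:main}
Consider any $S$ arbitrarily permuted MBIOS channels, and let
$0<R<\sum_sC_s$ and $0<\beta<\frac12$. For every sufficiently large
power of two $n$, there are $\cA$ and $\br$ such that the scheme has
rate at least $R$ and
\[
P_{\mathrm e}^{(\pi)}\le2^{-n^\beta}\qquad\text{for all }\pi\in\Pi.
\]
Encoding and decoding take $O(Sn\log n)$ operations. In particular, the
scheme achieves the capacity $C_\Pi=\sum_sC_s$.
\end{theorem}

\begin{IEEEproof}
Fix $\gamma\in(\beta,\frac12)$. By~\eqref{eq:capacity}, $R/S<C(W)$.
Theorem~\ref{thm:polar} therefore provides a polar code with
$|\cA|\ge nR/S$ whose block error probability over $W$ is
$\varepsilon\le2^{-n^\gamma}$. The claims on rate and complexity follow.

For $\bs\in\ZS^n$, let $e(\bs)$ be the block error probability of this
code over $W$ conditioned on the state sequence $\bs$, that is, when bit
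$t$ is sent over $P_{s_t}$. The state sequence of $W$ is uniform, so the
average of $e$ over $\ZS^n$ is $\varepsilon$. Write
$\tau(\br)\triangleq(\tau(r_1),\ldots,\tau(r_n))$ for $\tau\in\Pi$, and
set
\[
F(\br)\triangleq\sum_{\tau\in\Pi}e\bigl(\tau(\br)\bigr).
\]
Each map $\br\mapsto\tau(\br)$ is a bijection of $\ZS^n$, so the average
of $F$ is $S!\,\varepsilon$. Choose $\br$ with
$F(\br)\le S!\,\varepsilon$.

Now let $\pi\in\Pi$ be arbitrary. Word $j$ is sent over the channel
sequence $\tau_j(\br)$, where $\tau_j(i)\triangleq\pi(j+i)$. The $S$
maps $\tau_j$ are permutations, and they are distinct because
$\tau_j(0)=\pi(j)$. By the union bound,
\[
P_{\mathrm e}^{(\pi)}\le\sum_{j\in\ZS}e\bigl(\tau_j(\br)\bigr)
\le F(\br)\le S!\,2^{-n^\gamma},
\]
which is at most $2^{-n^\beta}$ for large $n$.
\end{IEEEproof}

\begin{remark}[\textbf{On the choice of the shifts}]
Almost every shift sequence is good. By Markov's inequality, the
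fraction of sequences with $F(\br)>2^{-n^\beta}$ is at most
$S!\,2^{n^\beta-n^\gamma}$.
\end{remark}

\begin{remark}[\textbf{On the symmetry assumption}]\label{rem:sym}
Symmetry enters the proof only through Theorem~\ref{thm:polar}
and~\eqref{eq:capacity}. For an arbitrary binary-input channel, both
remain valid if capacity is replaced by the mutual information $I(\cdot)$
under equiprobable inputs, and the frozen bits are given suitable fixed
values~\cite[Proposition~2]{Arikan},~\cite{AT}. The same proof thus
achieves every rate below $\sum_sI(P_s)$ without symmetry.
\end{remark}

\section{An Explicit Choice of the Parameters}\label{sec:explicit}

Theorem~\ref{thm:main} selects $\br$ by averaging, whereas the schemes
in~\cite{HSST} are explicit once their information sets are given. This
section shows that explicitness need not be given up: it suffices to
find one short pattern of shifts, and to repeat it. The encoder and the
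decoder are unchanged. The device of polarizing for a fixed number of
levels, and then designing for a binary erasure channel (BEC), is taken
from Hassani, Korada and Urbanke~\cite{HKU}.

\subsection{Split Channels for a Given State Sequence}

The following facts are quoted from~\cite[Propositions~3, 5
and~6]{Arikan}. For a binary-input channel $V$, let
\[
V^-(a,b\,|\,x)\triangleq\tfrac12\sum_{x'}V(a|x+x')V(b|x'),\qquad
V^+(a,b,x\,|\,x')\triangleq\tfrac12V(a|x+x')V(b|x').
\]
Then $Z(V^-)\le2Z(V)-Z(V)^2$ and $Z(V^+)=Z(V)^2$. Up to a relabeling of
the previously decided bits,
\begin{equation}\label{eq:recursion}
p_{2n}^{(2l-1)}=\bigl(p_n^{(l)}\bigr)^-,\qquad
p_{2n}^{(2l)}=\bigl(p_n^{(l)}\bigr)^+,
\end{equation}
where $a$ contains the first $n$ channel outputs and $b$ contains the
last $n$. For a BEC with erasure probability $\delta$, the Bhattacharyya
parameters $z_{N,k}$ of the split channels of length $N$ are given by
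\begin{equation}\label{eq:bec}
z_{1,1}=\delta,\qquad z_{2N,2k-1}=2z_{N,k}-z_{N,k}^2,\qquad
z_{2N,2k}=z_{N,k}^2.
\end{equation}

For $\bs\in\ZS^n$, define the channel $Q_{\bs}^{(l)}$
by~\eqref{eq:split} with $P_{s_t}$ in place of $p$ in the $t$-th factor,
and let $Z_l(\bs)\triangleq Z(Q_{\bs}^{(l)})$. Thus
\begin{equation}\label{eq:restrict}
W_n^{(l)}\bigl((\bs,\by),w_1^{l-1}\,|\,w_l\bigr)
=S^{-n}\,Q_{\bs}^{(l)}(\by,w_1^{l-1}\,|\,w_l).
\end{equation}

\begin{lemma}[\textbf{On the parameters $Z_l(\bs)$}]\label{lem:Z}
Let $n$ be a power of two and $l\in[n]$.
\begin{enumerate}
\item The average of $Z_l(\bs)$ over $\bs\in\ZS^n$ is $Z(W_n^{(l)})$.
\item If $Z_l(\bs)\le\delta$, and $\bs^N$ denotes $N$ repetitions of
$\bs$ with $N$ a power of two, then $Z_{(l-1)N+k}(\bs^N)\le z_{N,k}$ for
all $k\in[N]$.
\item For every information set $\cA$ and every transmitted codeword,
the SC decoder for $W$ errs with probability at most
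$\sum_{l\in\cA}Z_l(\bs)$, given the state sequence $\bs$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Part 1 follows by inserting~\eqref{eq:restrict} into the definition of
$Z$.

For part 2, take $p=W$ in~\eqref{eq:recursion} and keep only the outputs
with state sequence $(\bs,\bs)$. By~\eqref{eq:restrict}, this gives
$Q_{(\bs,\bs)}^{(2l-1)}=(Q_{\bs}^{(l)})^-$ and
$Q_{(\bs,\bs)}^{(2l)}=(Q_{\bs}^{(l)})^+$. Since $2z-z^2$ and $z^2$ are
increasing on $[0,1]$, the claim follows from~\eqref{eq:bec} by
induction on $\log_2N$.

Part 3 is Ar{\i}kan's argument, with the states held fixed. Suppose that
$\bw G_n$ is sent. By~\eqref{eq:restrict}, a first error at $l\in\cA$
implies the event
\[
\mathcal{E}_l\triangleq\Bigl\{Q_{\bs}^{(l)}(\by,w_1^{l-1}|w_l)\le
Q_{\bs}^{(l)}(\by,w_1^{l-1}|w_l+1)\Bigr\}.
\]
For $\mathbf{v}\in\{0,1\}^n$, replace $\bw$ by $\bw+\mathbf{v}$, and
replace $y_t$ by $\mathcal{T}_{s_t}(y_t)$ wherever
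$(\mathbf{v}G_n)_t=1$. This bijection preserves
$\prod_tP_{s_t}(y_t|(\bw G_n)_t)$, and hence both sides of the last
inequality. Consequently, $\Pr(\mathcal{E}_l)$ is the same for all
$\bw\in\{0,1\}^n$, and may be computed for uniform $\bw$. With $o$
ranging over the outputs of $Q=Q_{\bs}^{(l)}$, it equals
\[
\frac12\sum_{o,x}Q(o|x)\,1\bigl\{Q(o|x)\le Q(o|x+1)\bigr\}
\le\sum_o\sqrt{Q(o|0)Q(o|1)}=Z_l(\bs).
\]
A union bound over $l\in\cA$ completes the proof.
\end{IEEEproof}

\subsection{Periodic Shifts}

\begin{theorem}[\textbf{Explicit codes}]\label{thm:explicit}
In Theorem~\ref{thm:main}, the error bound can be made to hold for every
individual message, with a shift sequence whose period does not depend
on $n$. After a finite search which does not depend on $n$, both $\cA$
and $\br$ are computed with $O(n\log n)$ arithmetic operations and
comparisons.
\end{theorem}

\begin{IEEEproof}
Choose $0<\rho<C(W)$ and $0<\delta<\frac12$ with
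$S\rho(1-2\delta)\ge R$. By Theorem~\ref{thm:polar}, there are a power
of two $L$ and a set $\cA_0\subseteq[L]$ with $|\cA_0|\ge\rho L$ and
$\sum_{l\in\cA_0}Z(W_L^{(l)})\le\delta/S!$. By part 1 of
Lemma~\ref{lem:Z}, the average of
$\sum_{\tau\in\Pi}\sum_{l\in\cA_0}Z_l(\tau(\br_0))$ over
$\br_0\in\ZS^L$ is at most $\delta$. Hence some $\br_0$ satisfies
\[
Z_l\bigl(\tau(\br_0)\bigr)\le\delta\qquad
\text{for all }l\in\cA_0\text{ and }\tau\in\Pi.
\]
Finding $L$, $\cA_0$ and $\br_0$ is the finite search.

For $n=LN$, compute the numbers $z_{N,k}$ from~\eqref{eq:bec} and sort
them. Let $\mathcal{B}\subseteq[N]$ index the
$\lceil(1-2\delta)N\rceil$ smallest ones, and set
\[
\br\triangleq\br_0^N,\qquad
\cA\triangleq\bigl\{(l-1)N+k:\ l\in\cA_0,\ k\in\mathcal{B}\bigr\}.
\]
The rate is at least $S\rho(1-2\delta)\ge R$. Fix
$\gamma\in(\beta,\frac12)$. The BEC has capacity $1-\delta>1-2\delta$,
so Theorem~\ref{thm:polar} gives
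$\sum_{k\in\mathcal{B}}z_{N,k}\le2^{-N^\gamma}$ for large $N$. Under any
$\pi$, each of the $S$ words is sent over a channel sequence
$\tau(\br_0)^N$ with $\tau\in\Pi$. By parts 2 and 3 of
Lemma~\ref{lem:Z}, the error probability for every message is at most
\[
S\,|\cA_0|\sum_{k\in\mathcal{B}}z_{N,k}\le SL\,2^{-(n/L)^\gamma},
\]
which is at most $2^{-n^\beta}$ for large $n$.
\end{IEEEproof}

\section{Summary and Conclusions}\label{sec:summary}

The capacity of arbitrarily permuted MBIOS channels is achieved by $S$
words of a single polar code, followed by a fixed rearrangement of their
bits. The proof consists of the single-channel theorem and one average
over shift sequences. It makes no distinction between degraded and
non-degraded channels, and by Remark~\ref{rem:sym} it extends to
asymmetric channels.

As in~\cite{HSST}, the number of channels is fixed throughout, and no
improvement at finite block lengths is claimed. Two questions remain:
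\begin{enumerate}
\item The union bound over permutations contributes a factor $S!$ to the
error estimate, which the MDS approach avoids. Can this factor be
reduced for the present scheme?
\item The search in Theorem~\ref{thm:explicit} does not grow with the
block length, but it may be large at rates close to capacity. Is there a
good shift sequence in closed form?
\end{enumerate}

\end{document}
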